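\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xn}{\mathbf X_n}
\newcommand{\En}{\mathcal E_n}
\newcommand{\LL}{\mathcal L}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal Bayesian adaptation for the spectral density and the memory parameter of a Gaussian time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathbf X$ be a stationary Gaussian process with spectral density $f(\la)=|1-e^{i\la}|^{-2d}e^{\theta(\la)}$, where $\theta$ has unknown Sobolev smoothness $\beta>1/2$. We construct one fractionally exponential (FEXP) prior, depending neither on the sample size nor on the Sobolev ball, whose posterior under the exact Gaussian likelihood is optimal for both $f$ and $d$. For the squared $L^2$ distance between log-spectral densities it contracts at the minimax rate $n^{-2\beta/(2\beta+1)}$, with no logarithmic factor. For $d$ it contracts at the rate $(\log\log n/n)^{(2\beta-1)/(4\beta)}$, and we prove that no adaptive procedure can do better. This answers a question of Kruijer and Rousseau. We also give a consistency theorem for general priors that requires no H\"older condition.
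\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathbf X=\{X_t,\ t=1,2,\dots\}$ be a centred stationary Gaussian process with spectral density
\[
f(\la)=|1-e^{i\la}|^{-2d}\exp\Big\{\sum_{j\ge0}\theta_j\cos j\la\Big\},\qquad d<1/2 .
\]
The process has long memory when $d>0$. Two objects are of interest: the whole function $f$, usually under the squared $L^2$ loss $\ell$ for $\log f$, and the exponent $d$. Over a Sobolev ball of smoothness $\beta>1/2$ for $\theta$, the minimax rates are $n^{-2\beta/(2\beta+1)}$ for $\ell$ and $n^{-(2\beta-1)/(4\beta)}$ for $|d-d_0|$; see \cite{MS}. Frequentist estimators of $d$ that adapt to the smoothness, with a logarithmic loss, go back to \cite{GRS,IMS}.

The nonparametric Bayesian theory based on the exact likelihood was started by Rousseau and Liseo \cite{RL}. Their Theorem 2.1 gives consistency for priors on classes with a H\"older-type condition, given a net that satisfies several inequalities depending on $d-d_0$. Their Theorem 3.2 gives, for FEXP priors, the minimax rate for $\ell$ multiplied by $(\log n)^{(2\beta+3)/(2\beta+1)}$. Rousseau, Chopin and Liseo \cite{RCL} reduced this factor to $\log n$. In both papers the prior is carried by a Sobolev ball whose smoothness is $\beta$ and whose radius exceeds that of the truth. Adaptation up to a logarithm was obtained by Kruijer and Rousseau in a report described in \cite{KR}. Gao and Zhou \cite{GZ} obtained the exact adaptive rate, but only for short memory, $\beta>3/2$, and radii below a bound built into the prior.

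Less is known about $d$. Kruijer and Rousseau \cite{KR} proved the rate $(\log n/n)^{(2\beta-1)/(4\beta)}$ for a prior tuned to a known $\beta>1$. They also showed that the FEXP priors which are nearly optimal for $\ell$ can miss the optimal rate for $d$ by a power of $n$, and they left open the construction of an adaptive minimax Bayesian procedure for $d$.

The results of the present paper are as follows.
\begin{itemize}
\item[i)] In the setting of \cite[Theorem 2.1]{RL} and \cite[Theorem 3.1]{RCL}, consistency holds as soon as $f_0$ is in the support of the prior. This is a corollary of Theorem \ref{th:cons}, which assumes no smoothness.
\item[ii)] A single prior attains the exact minimax rate for $\ell$, for every $\beta>1/2$, every radius, and $d_0$ arbitrarily close to $1/2$ (Theorem \ref{th:rate}(a)).
\item[iii)] The same prior attains the rate $(\log\log n/n)^{(2\beta-1)/(4\beta)}$ for $d$ (Theorem \ref{th:rate}(b)). This is the best possible adaptive rate (Theorem \ref{th:low}).
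\end{itemize}

Several ideas come from earlier work. Block priors remove logarithmic factors in \cite{GZ,HRS}. Hoffmann, Rousseau and Schmidt-Hieber \cite{HRS} use spike and slab priors, with direct comparisons of posterior masses, for losses that are not accessible to tests. An iterated logarithm was identified as the price of adaptation in probability by Carpentier and Kim \cite{CK}, for the tail index of an i.i.d.\ sample. Upper brackets for spectral densities are used in \cite{RL,RCL}. Our main devices are a prior under which a local memory parameter performs a sparse random walk across dyadic scales, and the use of convexity of Toeplitz determinants in place of asymptotic formulas for traces of products.

Section \ref{sec:cons} fixes the notation and treats consistency. Section \ref{sec:rates} defines the prior and proves the upper and lower bounds on rates. Section \ref{sec:disc} is a discussion. The appendices contain the Toeplitz lemmas, the proof of Theorem \ref{th:cons}, and an expansion of the likelihood.

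\section{Consistency results}\label{sec:cons}

All functions are even on $[-\pi,\pi]$. We write $\int g=(2\pi)^{-1}\int_{-\pi}^{\pi}g(\la)\,d\la$, and $\|\cdot\|_r$ for the corresponding norms. Let $T_n(g)=(\int ge^{i(j-k)\la})_{1\le j,k\le n}$. The vector $\Xn=(X_1,\dots,X_n)$ has the $N(0,T_n(f))$ density $\varphi_f$; this normalisation differs from that of \cite{RL} by a constant factor in $f$. Spectral densities are assumed to have integrable logarithms. Put
\[
\tau_0(\la)=-2\log|1-e^{i\la}|=\sum_{j\ge1}\frac2j\cos j\la\ \ge-\log4,\qquad F(d,\theta)=e^{d\tau_0+\theta}.
\]
The true density is $f_0=F(d_0,\theta_0)$, and $P_0$, $E_0$ refer to it. The prior is $\pi$ and the posterior is $P^\pi[\,\cdot\,|\Xn]$. We use the divergences
\[
\ell(f,f_0)=2\pi\|\log f-\log f_0\|_2^2,\quad h(f,f_0)=\int\Big(\frac f{f_0}+\frac{f_0}f-2\Big),\quad
\rho(f,f_0)=\int\log\cosh\Big(\frac12\log\frac f{f_0}\Big),
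\]
and the remainder in Szeg\H o's formula,
\[
\En(u)=\log\det T_n(e^u)-n\int u .
\]
Finally, $\LL(w)=\log(\varphi_{f_0e^w}/\varphi_{f_0})(\Xn)$, and $D_n=\int(\varphi_f/\varphi_{f_0})(\Xn)\,d\pi(f)$ is the denominator of the posterior.

\subsection{The main result}

\begin{thm}\label{th:cons}
Let $|d_0|<1/2$, let $\theta_0$ be bounded, and put $d_0^+=\max(d_0,0)$. Assume the following.
\begin{itemize}
\item[i)] For every $\eta>0$, $\ \pi\{f:\int(e^{|\log(f/f_0)|}-1)^2|\la|^{-2d_0^+}\le\eta\}>0$.
\item[ii)] For every $\delta>0$ there are $r>0$ and, for large $n$, a set $\mathcal F_n$ with $\pi(\mathcal F_n^c)\le e^{-nr}$ and at most $e^{n\delta}$ spectral densities $f_i$ with $\En(\log f_i)\le n\delta$, such that each $f\in\mathcal F_n$ satisfies $f\le f_i$ and $\int\log(f_i/f)\le\delta$ for some $i$.
\end{itemize}
Then $P^\pi[\,\|\log f-\log f_0\|_1>\eps\,|\Xn]\to0$ almost surely, for every $\eps>0$.
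\end{thm}

\begin{proof} See Appendix \ref{app:cons}. \end{proof}

\subsection{Priors on bounded classes}

\begin{corollary}\label{cor:cons}
Let $f_0$ be as above and $t>0$. Let $\pi$ be carried by densities $F(d,\theta)$ with $|d|\le1/2-t$ and with $\theta$ in a uniformly bounded family that is equicontinuous on $[a,\pi]$ for each $a>0$. If $\pi\{\ell(f,f_0)<\eps\}>0$ for all $\eps>0$, then for all $\eps>0$
\[
P^\pi[\,h(f,f_0)+|d-d_0|>\eps\,|\Xn]\to0\quad\text{almost surely.}
\]
\end{corollary}

\begin{proof}
Take a sequence in the class with $\|\log f-\log f_0\|_1\to0$. Since the $\theta$'s are bounded and $\tau_0(\la)\to\infty$ as $\la\to0$, we have $d\to d_0$. Hence $|\log(f/f_0)|\le C+o(1)|\tau_0|$. By dominated convergence, $h(f,f_0)$ and the integral in i) tend to zero. This proves i), and shows that the conclusion of Theorem \ref{th:cons} suffices. For ii), discretise $d$, take a finite uniform net for $\theta$ on $[a,\pi]$, and use the uniform bound on $[0,a]$, with $a$ small. This gives a finite family of brackets independent of $n$, for which $\En=o(n)$ by Lemma \ref{lem:det}.
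\end{proof}

The classes in \cite[Theorem 2.1]{RL} and \cite[Theorem 3.1]{RCL} are of this form, and $\ell\le2\pi h$. So the net conditions of those theorems, and their restrictions on $d-d_0$, can be dropped. The remaining support condition is clearly necessary.

\section{Rates of convergence}\label{sec:rates}

Fix a lower limit $d_-\le-1/2$ for the memory parameter; the usual choice is $d_-=-1/2$. For $\beta>1/2$, $L>0$ and $0<t<1/2$, let
\[
\Theta(\beta,L,t)=\Big\{F(d,\theta):\ d_-+t\le d\le\tfrac12-t,\ \ \theta=\sum_{j\ge0}\theta_j\cos j\la,\ \ \sum_j(1+j)^{2\beta}\theta_j^2\le L\Big\}.
\]

\subsection{A multiscale FEXP prior}

For $k\ge0$ define
\[
\psi_k(\la)=\sum_{2^k\le j<2^{k+1}}\frac2j\cos j\la,\qquad \tau_k=\sum_{j\ge k}\psi_j .
\]
The $\psi_k$ are orthogonal. Direct estimates and summation by parts give $2^{-k}\le\|\psi_k\|_2^2\le2\cdot2^{-k}$ and $|\psi_k(\la)|\le C\min\{1,(2^k|\la|)^{-1}\}$. Consequently
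\begin{equation}\label{psi}
\|\psi_k\|_1\le C(k+1)2^{-k},\qquad \sum_{j\ge k}|\psi_j(\la)|\le C\log\Big(1+\frac1{2^k|\la|}\Big).
\end{equation}

Fix $p\ge10^4$. The prior is built from the following independent ingredients.
\begin{itemize}
\item \emph{A polynomial} $q=\sum_{j<2^K}q_j\cos j\la$. The level $K\ge0$ has $P(K=k)\propto e^{-2^k}$. Let $I_0=\{0\}$ and $I_i=\{j:2^{i-1}\le j<2^i\}$. Independently for $i=0,\dots,K$, draw $R_i>0$ with density proportional to $e^{-r^2}$, and draw $(q_j)_{j\in I_i}$ uniformly from the centred Euclidean ball of radius $R_i$.
\item \emph{A starting value} $b_0$, uniform on $(d_-,1/2)$.
\item \emph{Jumps} $b_k$, $k\ge1$. With probability $1-(k+1)^{-p}$, $b_k=0$. Otherwise $b_k$ has density proportional to $\{|x|\log^2(e/|x|)\}^{-1}$ on $|x|\le2^{-\sqrt k}$.
\end{itemize}
With $a_k=b_0+\dots+b_k$, set
\begin{equation}\label{prior}
\log f=q+\sum_{k\ge0}b_k\tau_k=q+\sum_{k\ge0}a_k\psi_k,\qquad d=\sum_{k\ge0}b_k .
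\end{equation}
The prior $\pi$ is this law conditioned on $d_-<d<1/2$, an event of positive probability. Almost surely only finitely many $b_k$ are nonzero. Hence $f=F(d,\theta)$, where $\theta=q-\sum_k(d-a_k)\psi_k$ is a trigonometric polynomial, and $\pi$ is a FEXP prior.

Beyond the degree of $q$, the number $a_k$ is the memory parameter seen at lags of order $2^k$. The polynomial fits $f_0$ up to lag $n^{1/(2\beta+1)}$. The jumps then remove the bias in $d$ up to the much larger lag $(n/\log\log n)^{1/(2\beta)}$, using one parameter per scale.

\subsection{Main result}

Put
\[
\eps_n=n^{-\beta/(2\beta+1)},\qquad \delta_n=\delta_n(\beta)=\Big(\frac{\log\log n}n\Big)^{(2\beta-1)/(4\beta)},\qquad \log\hat f=E^\pi[\log f|\Xn].
\]

\begin{thm}\label{th:rate}
Let $\pi$ be the prior \eqref{prior}. For all $1/2<\beta_1\le\beta_2$, $L>0$ and $0<t<1/2$ there are $C$ and $n_0$ such that, for $n\ge n_0$, $\beta\in[\beta_1,\beta_2]$ and $f_0\in\Theta(\beta,L,t)$:
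\begin{itemize}
\item[(a)] $E_0P^\pi[\,\ell(f,f_0)>C\eps_n^2\,|\Xn]\le n^{-2}$ and $E_0\,\ell(\hat f,f_0)\le C\eps_n^2$;
\item[(b)] $E_0P^\pi[\,|d-d_0|>C\delta_n\,|\Xn]\le C/\log n$.
\end{itemize}
\end{thm}

In particular, the posterior median of $d$ is within $C\delta_n$ of $d_0$ with probability at least $1-2C/\log n$.

From now on, constants and $o(\cdot)$ terms are deterministic and uniform in $\beta\in[\beta_1,\beta_2]$ and $f_0\in\Theta(\beta,L,t)$, and $n$ is large. Put
\[
N_n=n\eps_n^2=n^{1/(2\beta+1)},\qquad m=\lceil(\log n)^2\rceil,\qquad \nu_n=\exp\{-(\log n)^{1/3}\}.
\]
Note that $N_n$ is smaller than $\sqrt n$ by a power of $n$, and that $\nu_n$ is smaller than every negative power of $\log n$. For $g=\sum_jg_j\cos j\la$ let $g^{\ge N}=\sum_{j\ge N}g_j\cos j\la$ and
\[
[g]^2=\sum_jj|g_j|^2,\qquad \nn g=[g]+\sum_j\omega_j|g_j|,\qquad \omega_j=2+\log(1+j).
\]
Then $\|g\|_\infty\le\nn g/2$ and $\nn{\psi_j}\le C(j+1)$.

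Call a pair $(v,s)$ of real functions \emph{admissible} if $\nn v\le\nu_n$ and $s=\sum_{j\ge0}x_j\psi_j$ with $\sup_j|x_j|\le\nu_n$. For such a pair write
\[
\bar s=\sum_{j<m}x_j\psi_j,\qquad y=\sqrt n\,\|s\|_2 ,
\]
and note that $n\|s-\bar s\|_2^2=o(1)$. Let $\Phi(w)=\frac n2\int(e^{-w}-1+w)$. The next proposition, proved in Appendix \ref{app:exp}, is our only local input about the likelihood.

\begin{prop}\label{prop:exp}
There is a random linear functional $W$ with the following properties.
\begin{itemize}
\item[(a)] With probability $1-O(n^{-3})$, uniformly over admissible pairs,
\begin{align}
\LL(v)&=W(v)-\Phi(v)+O(\sqrt n\log n\,\nn v^2)+o(1),\label{exp1}\\
\LL(v+s)-\LL(v)&=W(\bar s)-\{\Phi(v+\bar s)-\Phi(v)\}+o(1+y).\label{exp2}
\end{align}
\item[(b)] For $1\le\xi\le4\log n$, with probability at least $1-2me^{-\xi}$, uniformly over admissible pairs,
\begin{equation}\label{Wfine}
|W(\bar s)|\le\sqrt{2\xi n}\sum_{j<m}|x_j|2^{-j/2}+o(1).
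\end{equation}
\item[(c)] For $N_n\le N\le\sqrt n$, with probability $1-O(n^{-3})$, we have $|W(\theta_0^{\ge N})|\le C\sqrt{N_n}\log n$, and $|W(g)|\le C\sqrt{nN}\|g\|_2$ for all cosine polynomials $g$ of degree less than $N$.
\end{itemize}
\end{prop}

Taking $\xi=4\log n$ in \eqref{Wfine} and using the Cauchy--Schwarz inequality, we get, with probability $1-O(n^{-3})$,
\begin{equation}\label{Wcoarse}
|W(\bar s)|\le C(\log n)^{3/2}y+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For $f$ as in \eqref{prior}, let $x_j=a_j-d_0$ and $w=\log(f/f_0)$. For each $k$,
\[
w=v_k+s_k,\qquad v_k=q-\theta_0+\sum_{j<k}x_j\psi_j,\qquad s_k=\sum_{j\ge k}x_j\psi_j .
\]
The $x_j$ are uniformly bounded. Moreover, if $k\ge c\log n$,
\begin{equation}\label{drift}
\sup_{j\ge k}|x_j-x_{k-1}|\le\sum_{i\ge k}2^{-\sqrt i}\le\nu_n/2 .
\end{equation}
Steps 1--4 prove (a) and Steps 5--7 prove (b).

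\medskip\noindent\emph{Step 1: a two-sided local bound.}
Let $N=2^k\ge N_n$ with $N=O(N_n)$, and let
\[
S_k=\{K\le k,\ \|w\|_2\le\eps_n(\log n)^{3/2}\}.
\]
On $S_k$ we have $v_k=g-\theta_0^{\ge N}$, where $g$ is the projection of $w$ on the degrees less than $N$. Thus $\|g\|_2\le\|w\|_2$ and $\|s_k\|_2\le\|w\|_2+\sqrt L\eps_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{local}
\nn{v_k}\le CN_n^{1/2-\beta}(\log n)^{5/2},\qquad |x_k|\le2^{k/2}\|s_k\|_2\le CN_n^{1/2-\beta}(\log n)^{3/2}.
\end{equation}
By \eqref{drift}, the pair $(v_k,s_k)$ is admissible. Since $N_n^{2\beta}$ exceeds $\sqrt n$ by a power of $n$, the remainder in \eqref{exp1} is $o(N_n)$. Since $\|v_k+\bar s_k\|_\infty=o(1)$, we have $\Phi(v_k+\bar s_k)=(1+o(1))n\|w\|_2^2/4+o(1)$. Now add \eqref{exp1} and \eqref{exp2}, and bound the linear terms by Proposition \ref{prop:exp}(c) and \eqref{Wcoarse}. Their total is at most $n\|w\|_2^2/16+CN$. Hence, with probability $1-O(n^{-3})$,
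\begin{equation}\label{two}
-\tfrac12n\|w\|_2^2-CN\le\LL(w)\le-\tfrac18n\|w\|_2^2+CN\qquad\text{on }S_k .
\end{equation}

\medskip\noindent\emph{Step 2: the denominator.}
Take $k$ with $N_n\le2^k<2N_n$. Consider the event that $K=k$, $|b_0-d_0|\le\eps_n$, $b_j=0$ for $j\ge1$, and each block $(q_j)_{j\in I_i}$ is within $r_i=\eps_n2^{i-k-1}$ of $(\theta_{0j})_{j\in I_i}$. On this event $\|w\|_2\le C\eps_n$.

The norm of the true block plus $r_i$ is at most $\bar r_i=C\eps_n2^{(k-i)\beta}$, which is bounded. The radius $R_i$ falls in $[\bar r_i,2\bar r_i]$ with probability at least $c\eps_n$. So block $i$ meets its condition with probability at least
\[
c\eps_n(r_i/2\bar r_i)^{2^i}\ge c\eps_n\exp\{-C2^i(1+k-i)\}.
\]
Multiplying over $i\le k$ shows that the event has prior probability at least $e^{-CN_n}$. By \eqref{two} there is $C_1$ such that
\begin{equation}\label{den}
P_0(D_n<e^{-C_1N_n})=O(n^{-3}).
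\end{equation}

\medskip\noindent\emph{Step 3: localisation.}
We have $\|q\|_2^2\le\sum_{i\le K}R_i^2$ and $Ee^{R_i^2/2}=\sqrt2$. Therefore
\begin{equation}\label{qtail}
\pi(\|q\|_2^2>x)\le Ce^{-x/2}.
\end{equation}
For $D=2^\kappa$, the set $\mathcal F_n=\{K\le\kappa,\ \|q\|_2^2\le D,\ d\le1/2-e^{-D}\}$ thus has $\pi(\mathcal F_n^c)\le Ce^{-D/2}$. Fix $D\asymp N_n$, $D\ge N_n$, so large that $\pi(\mathcal F_n^c)\le e^{-(C_1+2)N_n}$. By Markov's inequality and \eqref{den}, the posterior mass of $\mathcal F_n^c$ is at most $e^{-N_n}$ with probability $1-O(n^{-3})$.

Next take $f\in\mathcal F_n\setminus S_\kappa$ and put $z=\|w\|_2$, so that $\eps_n(\log n)^{3/2}<z\le C\sqrt D$. By \eqref{psi},
\[
|w(\la)|\le\sqrt{2D}\,z+C+C\log\{1+(D|\la|)^{-1}\}.
\]
Hence the set $|\la|<n^{-2}$ contributes at most $z^2/2$ to $\int w^2$, and $|w|\le C(\sqrt Dz+\log n)$ off this set. Since $\log\cosh(x/2)\ge cx^2/(1+|x|)$,
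\begin{equation}\label{sep}
n\rho(f,f_0)\ge\frac{cnz^2}{\sqrt Dz+\log n}\ge c'\Big\{D(\log n)^2+\frac nDz^2\Big\}.
\end{equation}
For the last inequality we used $nz/\sqrt D\ge c\sqrt n\gg D(\log n)^2$, $nz^2/\log n\ge cD(\log n)^2$ and $\sqrt Dz+\log n\le CD$.

Recall that $\theta=q-\sum_j(d-a_j)\psi_j$ with $|d-a_j|\le\sum_{i>j}2^{-\sqrt i}$. The series is bounded in $\nn\cdot$, and its terms with $j\ge(\log n)^3$ have total supremum norm $o(1/n)$. So $\mathcal F_n\setminus S_\kappa$ can be split into $e^{CD\log n}$ cells, in each of which $d$ varies by at most $1/n$ and $\theta$ varies uniformly by at most $1/n$. In cell $i$ choose a member, with short memory part $\theta^{(i)}$ and $\|w\|_2=z_i$. Let $d_i$ be the supremum of $d$ over the cell, and put $f_i=F(d_i,\theta^{(i)}+3/n)$.

Every $f$ in the cell satisfies $f\le f_i$ and $\int\log(f_i/f)\le4/n$. As $\rho$ is Lipschitz for the $L^1$ norm of the logarithm, $f_i$ satisfies \eqref{sep} with $z=z_i$, up to an additive constant. Also $\|q\|_2\le z+C$, so Lemma \ref{lem:det}(b) gives $\En(\log f_i)\le CD(1+z_i^2)$ and $\En(\log f_0)\le C\log n$. Since $n/D\gg D$, Lemma \ref{lem:br} shows that $\sup_{\mathcal F_n\setminus S_\kappa}e^{\LL(w)/2}$ is dominated by a variable of mean at most $\exp\{-cD(\log n)^2\}$. Together with \eqref{den}, this gives
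\begin{equation}\label{loc}
E_0P^\pi[S_\kappa^c|\Xn]=O(n^{-3}).
\end{equation}

\medskip\noindent\emph{Step 4: proof of (a).}
On $S_\kappa\cap\{\|w\|_2^2>C_2\eps_n^2\}$, inequality \eqref{two} gives $\LL(w)\le-(C_1+1)N_n$ if $C_2$ is large. With \eqref{den} and \eqref{loc}, this proves the first claim.

For the second claim we need a crude tail bound. The event that $K=0$, $|q_0|\le1$, $d_0\le b_0\le d_0+t/2$ and $b_j=0$ for $j\ge1$ has prior probability at least $c$. On it $f\ge cf_0$ and $\log\det T_n(f)\le\log\det T_n(f_0)+Cn$. Hence $\log D_n\ge-Cn-C\chi^2$, where $\chi^2=\Xn'T_n(f_0)^{-1}\Xn$ is chi-squared with $n$ degrees of freedom. For $x\ge C_3n$, with $C_3$ large, \eqref{qtail} then gives
\[
E_0P^\pi[\|q\|_2^2>x|\Xn]\le P_0(D_n<e^{-x/4})+e^{x/4}\pi(\|q\|_2^2>x)\le Ce^{-cx}.
\]
As $\|w\|_2\le\|q\|_2+C$, we obtain $E_0E^\pi[\|w\|_2^2|\Xn]\le C_2\eps_n^2+Cn\cdot n^{-2}+Ce^{-cn}\le C\eps_n^2$. Jensen's inequality completes the proof of (a).

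\medskip\noindent\emph{Step 5: the conditional posterior of the high levels.}
Put $\Lambda=\log\log n$ and
\[
\eta_k=\sqrt n\,2^{-k\beta},\qquad \zeta_k=\sqrt{2^k/n},\qquad \gamma_k=(\log n)^22^{-k(\beta-1/2)}=(\log n)^2\eta_k\zeta_k .
\]
Let $k_*$ be the first $k$ with $(\sqrt L+1)\eta_k\le\sqrt\Lambda/2$. Then $2^{k_*}\asymp(n/\Lambda)^{1/(2\beta)}$, so that $k_*>\kappa$ and $\zeta_{k_*}\sqrt\Lambda\asymp\delta_n$. Also $\eta_k\ge1$ for $k\le k_*$. For $\kappa<k\le k_*$ define
\[
G_k=\{K\le\kappa,\ \ \nn{v_\kappa}\le N_n^{1/2-\beta}(\log n)^3,\ \ |x_j|\le\gamma_j\text{ for }\kappa\le j<k\}.
\]
This event depends only on $(K,q,b_0,\dots,b_{k-1})$. By \eqref{local}, $S_\kappa\subset G_{\kappa+1}$.

Fix $k$, and condition on a value of $(K,q,b_0,\dots,b_{k-1})$ in $G_k$. Write $v=v_k$, $s=s_k$ and $\Delta=x_{k-1}$. Then $\nn v\le CN_n^{1/2-\beta}(\log n)^3$ and $|\Delta|\le\gamma_{k-1}$. By \eqref{drift}, for all possible values of $(b_j)_{j\ge k}$ the pair $(v,s)$ is admissible and $d_-<d<1/2$. The conditional posterior of $(b_j)_{j\ge k}$ is therefore its unconstrained product prior, reweighted by $e^{R(s)}/\mathcal D$. Here $R(s)=\LL(v+s)-\LL(v)$, and $\mathcal D$ is the prior mean of $e^{R(s)}$.

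We have
\begin{align*}
\Phi(v+\bar s)-\Phi(v)&=\frac n2\int e^{-v}(e^{-\bar s}-1+\bar s)+\frac n2\int\bar s(1-e^{-v})\\
&=(1+o(1))\frac{y^2}4+\frac n2\int\bar sv+O(n\|\bar s\|_1\|v\|_\infty^2)+o(1).
\end{align*}
The function $\bar s$ involves only degrees $\ge2^k$, where the coefficients of $v$ are those of $-\theta_0$. Thus $n|\int\bar sv|\le\sqrt L\eta_ky$. By \eqref{psi}, $\|\bar s\|_1\le C(k+1)2^{-k/2}\|s\|_2$. Moreover
\[
(k+1)\|v\|_\infty^2\le C(\log n)^7n^{-\frac{2\beta-1}{2\beta+1}}=o\big(2^{-k_*(\beta-1/2)}\big),
\]
because $2\beta+1<4\beta$. So $n\|\bar s\|_1\|v\|_\infty^2=o(\eta_ky)$. On the event of Proposition \ref{prop:exp}(a), uniformly in $k$ and in the conditioning value,
\begin{equation}\label{R}
|R(s)+y^2/4|\le|W(\bar s)|+(\sqrt L+1)\eta_ky+(1+y^2)/20 .
\end{equation}
Note also that $y\ge|x_k|/\zeta_k$, and that $y\le2|x|/\zeta_k$ when $s=x\tau_k$.

To bound $\mathcal D$ from below, let $H_k$ be the event that $b_k\ne0$, $|\Delta+b_k|\le\zeta_k$ and $b_j=0$ for $j>k$. On $H_k$ we have $y\le2$. The interval allowed for $b_k$ has length $2\zeta_k$ and lies in $[-2\gamma_{k-1},2\gamma_{k-1}]$. There the density of a nonzero jump is at least $c/\{\gamma_{k-1}(\log n)^2\}$. Hence
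\begin{equation}\label{H}
\text{the prior probability of $H_k$ is at least }c(\log n)^{-p-4}/\eta_k .
\end{equation}

\medskip\noindent\emph{Step 6: climbing to level $k_*$.}
Let $\kappa<k<k_*$, and work on the event where \eqref{Wcoarse} and \eqref{R} hold. If $|x_k|>\gamma_k$, then $y>(\log n)^2\eta_k$, and so $R(s)\le-y^2/6\le-(\log n)^4\eta_k^2/6$. On $H_k$ we have $R(s)\ge-C(\log n)^{3/2}-C\eta_k$. By \eqref{H}, the conditional posterior probability of $|x_k|>\gamma_k$ is at most $1/n$. Thus $P^\pi[G_k\setminus G_{k+1}|\Xn]\le1/n$. Summing over $k$ and using \eqref{loc},
\begin{equation}\label{G}
E_0P^\pi[G_{k_*}^c|\Xn]\le C(\log n)/n .
\end{equation}

\medskip\noindent\emph{Step 7: the last level.}
Let $k=k_*$ and $\zeta=\zeta_k$, and condition as in Step 5. Use \eqref{Wfine} with $\xi=3\Lambda$; it fails with probability $O(1/\log n)$. Let $r$ be the number of nonzero $b_j$ with $j\ge k$. The sequence $(x_j)_{j\ge k}$ is constant on each of at most $r+1$ intervals. Summing a geometric series on each interval and applying the Cauchy--Schwarz inequality gives
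\[
\sum_{j\ge k}|x_j|2^{-j/2}\le(1-2^{-1/2})^{-1}\sqrt{r+1}\,\|s\|_2 .
\]
So the first two terms on the right of \eqref{R} add up to at most $9\sqrt{(r+1)\Lambda}\,y+o(1)$. With $A=210$, it follows that
\begin{equation}\label{Rfine}
-y^2/2-A(r+1)\Lambda\le R(s)\le-y^2/10+A(r+1)\Lambda .
\end{equation}
On $H_k$ we have $R(s)\ge-C\sqrt\Lambda$. Using first \eqref{H}, and then the configuration with $r=0$, we get two lower bounds:
\begin{equation}\label{DD}
\mathcal D\ge(\log n)^{-p-5},\qquad \mathcal D\ge c\,e^{-2\Delta^2/\zeta^2}(\log n)^{-A}.
\end{equation}
The prior probability of exactly $r$ jumps is at most $\varpi^r$, where $\varpi=\sum_{j\ge k}(j+1)^{-p}\le C(\log n)^{1-p}$. We bound the conditional posterior probabilities of three events.

\emph{At least two jumps.} By \eqref{Rfine} and the first bound in \eqref{DD}, the probability is at most
\[
(\log n)^{p+5}\sum_{r\ge2}\varpi^r(\log n)^{A(r+1)}\le C(\log n)^{3A+7-p}.
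\]

\emph{Exactly one jump, at a level above $k$.} Here $x_k=\Delta$, so the probability is at most
\[
C(\log n)^{1-p+2A}e^{-\Delta^2/(10\zeta^2)}/\mathcal D .
\]
If $\Delta^2/\zeta^2\ge10(2A+7)\Lambda$, the first bound in \eqref{DD} makes this at most $C/\log n$. Otherwise the second bound makes it at most $C(\log n)^{43A+141-p}$.

\emph{No jump above $k$, and $|d-d_0|>B\zeta\sqrt\Lambda$.} Here $r\le1$ and $d-d_0=x_k$, so $y>B\sqrt\Lambda$. The probability is at most $(\log n)^{p+5+2A-B^2/10}$.

Since $p\ge10^4>43A+142$, all three probabilities are $O(1/\log n)$ once $B^2=10(p+2A+6)$. Outside the three events, $|d-d_0|\le B\zeta\sqrt\Lambda\le C\delta_n$. With \eqref{G}, this proves (b).
\end{proof}

\subsection{The iterated logarithm is necessary}

\begin{thm}\label{th:low}
Let $1/2<\beta_1<\beta_2$, $L>0$ and $0<t<1/2$. There is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\hat d}\ \sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{f_0\in\Theta(\beta,L,t)}P_0\big(|\hat d-d_0|\ge c\,\delta_n(\beta)\big)\ge\frac12,
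\]
where the infimum is over all estimators, randomised or not.
\end{thm}

A draw from a posterior is a randomised estimator. So no prior, even one depending on $n$, improves the rate in Theorem \ref{th:rate}(b) uniformly over an interval of values of $\beta$.

\begin{proof}
Let $\Lambda=\log\log n$. Define $\beta(k)$ by $2^{2k\beta(k)}=n/\Lambda$. Choose a set $\mathcal J$ of $J\asymp\sqrt{\log n}$ integers $k$ with $\beta(k)\in[\beta_1,\beta_2]$, any two at distance at least $\sqrt{\log n}$. For a small $a>0$ put
\[
d_k=a\sqrt{2^k\Lambda/n}=a\,\delta_n(\beta(k)),\qquad f_k=e^{d_k\tau_k}=F\big(d_k,-d_k(\tau_0-\tau_k)\big).
\]
The Sobolev sum of order $\beta(k)$ for $f_k$ is at most $Cd_k^22^{k(2\beta(k)-1)}=Ca^2$. Hence $f_k\in\Theta(\beta(k),L,t)$ for small $a$ and large $n$. The constant density $1$ has $d=0$ and lies in $\Theta(\beta_2,L,t)$; let $P_*$ and $\varphi_*$ be the corresponding law and density of $\Xn$.

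Write $B_k=T_n(f_k)-I=d_kT_n(\tau_k)+T_n(r_k)$, with $r_k=e^{d_k\tau_k}-1-d_k\tau_k$. By \eqref{psi}, $\|r_k\|_2\le Cd_k^22^{-k/2}$. So, in Frobenius norm, $\|T_n(r_k)\|_F\le\sqrt n\|r_k\|_2\le Cd_k\sqrt\Lambda$. Also $\|T_n(\tau_k)\|\le C\log n$ and
\[
0\le\tr\{T_n(\tau_k)T_n(\tau_l)\}=\sum_{2^{\max(k,l)}\le|j|<n}\frac{n-|j|}{j^2}\le4n2^{-\max(k,l)} .
\]
Consequently $\|B_k\|\le n^{-c}$, $\|B_k\|_F\le C\sqrt\Lambda$ and $\tr(B_kB_l)\le4a^2\Lambda2^{-|k-l|/2}+o(1)$. A Gaussian integration gives
\[
\int_{\mathbb R^n}\frac{\varphi_{f_k}\varphi_{f_l}}{\varphi_*}=\det(I-B_kB_l)^{-1/2}
=\exp\big\{\tfrac12\tr(B_kB_l)+O(\|B_kB_l\|_F^2)\big\}\le\exp\big\{2a^2\Lambda2^{-|k-l|/2}+o(1)\big\}.
\]
The chi-squared divergence of the mixture $J^{-1}\sum_kP_{f_k}$ from $P_*$ is therefore at most $o(1)+C(\log n)^{2a^2}/J$. This tends to zero if $a<1/2$. So the two error probabilities of any test between $P_*$ and the mixture add up to at least $1-o(1)$.

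Apply this to the test that rejects $P_*$ when $|\hat d|\ge(a/2)\delta_n(\beta_2)$. If the test accepts, then $|\hat d-d_k|\ge(a/2)\delta_n(\beta(k))$ for every $k\in\mathcal J$. The theorem follows with $c=a/2$.
\end{proof}

\section{Discussion}\label{sec:disc}

The conflict between estimating $f$ and estimating $d$ found in \cite{KR} comes from using one truncation level for both tasks. It disappears when the $O(\log n)$ directions $\psi_k$, which carry the bias of $d$, have their own prior.

The freedom in $d_-$ covers an unknown mean. Integrating a constant mean against a flat prior gives the likelihood of the differences $X_{t+1}-X_t$, which form a centred process with spectral density $F(d-1,\theta)$. With $d_-=-3/2$, Theorem \ref{th:rate} applies to them. It applies in the same way to nonstationary series with $1/2\le d<3/2$ and centred stationary increments.

We have not tried to optimise the exponent $p$, and the value $10^4$ is not a practical recommendation. The statements about $d$ concern convergence in probability. We make no claim about the quadratic risk for $d$ or about the coverage of credible intervals.

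\appendix

\section{Lemmas on Toeplitz matrices}\label{app:toep}

We use three classical facts. The first two are in \cite[Chapters 1, 2 and 6]{Simon}, and the third follows from the explicit formula in \cite{BW}.
\begin{itemize}
\item \emph{Heine's formula.} For integrable $g$, real or complex, $n!\det T_n(g)$ is the $n$-fold integral of $\prod_{j<k}|e^{i\la_j}-e^{i\la_k}|^2\prod_jg(\la_j)$.
\item \emph{Szeg\H o's theorems.} If $u$ is real and $u$, $e^u$ are integrable, then $\det T_{n+1}(e^u)/\det T_n(e^u)$ decreases to $e^{\int u}$, and $\En(u)$ increases to $[u]^2/4\le\infty$.
\item \emph{The pure Fisher--Hartwig determinant.} For fixed $\alpha>0$, $\log\det T_n(|1-e^{i\la}|^{2\alpha})=\alpha^2\log n+O(1)$.
\end{itemize}

\begin{lemma}\label{lem:det}
(a) The functional $\En$ is nonnegative and convex, and $\En(u)=o(n)$ for fixed $u$. For bounded complex $w$, $|\det T_n(e^{u+w})|\le\det T_n(e^{u+\operatorname{Re}w})$.

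(b) For $d_-<d<1/2$, real $\theta$ and $n\ge2$, with $C$ depending only on $d_-$,
\[
\En(d\tau_0+\theta)\le C\log n+\tfrac12[\theta]^2+2\|\theta\|_\infty+\log\frac1{1-2d}.
\]
\end{lemma}

\begin{proof}
Part (a) follows from Szeg\H o's theorems, Heine's formula and H\"older's inequality.

For (b), let $f=F(d,\theta)$. The change of variables from $\Xn$ to $X_1$ and the $n-1$ differences has determinant one. Fischer's inequality then gives $\det T_n(f)\le(\int f)\det T_{n-1}(F(d-1,\theta))$. Since $\int\tau_0=0$, convexity yields
\[
\En(d\tau_0+\theta)\le\log\int f-\int\theta+\tfrac12\mathcal E_{n-1}(2(d-1)\tau_0)+\tfrac12\mathcal E_{n-1}(2\theta).
\]
Here $\int f\le Ce^{\|\theta\|_\infty}/(1-2d)$ and $\mathcal E_{n-1}(2\theta)\le[\theta]^2$. By convexity and $\mathcal E_{n-1}(0)=0$, we have $\mathcal E_{n-1}(2(d-1)\tau_0)\le\mathcal E_{n-1}(2(d_--1)\tau_0)\le C\log n$.
\end{proof}

\begin{lemma}\label{lem:br}
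Suppose that each $f\in\mathcal A$ satisfies $f\le f_i$ and $\int\log(f_i/f)\le\delta$ for some $i\le J$. Then $\sup_{\mathcal A}(\varphi_f/\varphi_{f_0})^{1/2}$ is dominated by a random variable $Y$ with
\[
E_0Y\le\sum_{i\le J}\exp\Big\{\frac{n\delta}4+\frac12\En(\log f_i)+\frac14\En(\log f_0)-\frac n2\rho(f_i,f_0)\Big\}.
\]
\end{lemma}

\begin{proof}
Since $T_n(f)\preceq T_n(f_i)$ and $\En(\log f)\ge0$,
\[
\varphi_f\le\{\det T_n(f_i)/\det T_n(f)\}^{1/2}\varphi_{f_i}\le e^{\{n\delta+\En(\log f_i)\}/2}\varphi_{f_i}.
\]
Moreover
\[
E_0\Big(\frac{\varphi_{f_i}}{\varphi_{f_0}}\Big)^{1/2}=\frac{\{\det T_n(f_i)\det T_n(f_0)\}^{1/4}}{\{\det T_n((f_i+f_0)/2)\}^{1/2}}
\le\exp\Big\{\frac{\En(\log f_i)+\En(\log f_0)}4-\frac n2\rho(f_i,f_0)\Big\},
\]
where we used $\En\ge0$ in the denominator. Sum over $i$.
\end{proof}

Let $T_0=T_n(f_0)$ and $Z=T_0^{-1/2}\Xn$, so that $Z\sim N(0,I)$ under $P_0$. Define
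\[
M(g)=T_0^{-1/2}T_n(f_0g)T_0^{-1/2},\qquad \sigma(g)^2=\tr M(g^2),\qquad Q(B)=Z'BZ-\tr B .
\]
Then
\begin{equation}\label{lik}
\LL(w)=-\tfrac12\log\det M(e^w)-\tfrac12Z'\{M(e^w)^{-1}-I\}Z .
\end{equation}
The standard Chernoff bound for Gaussian quadratic forms (cf.\ \cite{LM}) states that, for a real matrix $B$ and $\xi\ge1$, with probability at least $1-2e^{-\xi}$,
\begin{equation}\label{chaos}
|Q(B)|\le2\|B\|_F\sqrt\xi+2\|B\|\xi\le4\xi\|B\|_F .
\end{equation}

\begin{lemma}\label{lem:M}
Let $\theta_0$ be bounded and $d_0<1/2$. The map $M$ is linear and positive, $M(1)=I$, and $\|M(g)\|\le\|g\|_\infty$. Whenever the matrices are defined, $M(g)^2\preceq M(g^2)$ for real $g$ and $M(g)^{-1}\preceq M(1/g)$ for positive $g$. Moreover $\tr M(g)=n\int g\mu_n$ for a function $\mu_n\ge0$ with $\int\mu_n=1$ and
\[
\mu_n(\la)\le Cn^C|\la|^{-2d_0^+}.
\]
If $|d_0|<1/2$, the factor $n^C$ can be omitted.
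\end{lemma}

\begin{proof}
The matrix $M(g)$ is the compression of multiplication by $g$ on $L^2(f_0)$ to the polynomials in $e^{i\la}$ of degree less than $n$. This gives the first assertions. The two matrix inequalities follow by taking Schur complements in the positive semidefinite matrices
\[
\begin{pmatrix}M(g^2)&M(g)\\M(g)&I\end{pmatrix},\qquad\begin{pmatrix}M(1/g)&I\\I&M(g)\end{pmatrix}.
\]
The trace formula holds with $\mu_n(\la)=f_0(\la)e_\la^*T_0^{-1}e_\la/n$, where $e_\la=(e^{ij\la})_{j\le n}$.

A polynomial $P$ of degree less than $n$ with $\|P\|_2=1$ has $|P|^2\le n$. So at least half of $\int|P|^2$ comes from $|\la|\ge1/n$, where $f_0\ge cn^{-C}$. Hence $\|T_0^{-1}\|\le Cn^C$, which gives the general bound.

If $|d_0|<1/2$, then $T_0^{-1}\preceq T_n(1/f_0)$. Thus $\mu_n\le f_0\cdot(k_n*f_0^{-1})$, where $k_n(x)\le Cn(1+n|x|)^{-2}$ is the Fej\'er kernel. Since $|2d_0|<1$, this convolution is at most $C(|\la|+1/n)^{2d_0}$. So $\mu_n(\la)\le C\{1+(n|\la|)^{-1}\}^{2d_0}\le C|\la|^{-2d_0^+}$.
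\end{proof}

\section{Proof of Theorem \ref{th:cons}}\label{app:cons}

We first bound $D_n$ from below. Let $U$ be the set in i). For $f=f_0e^w\in U$ put $g_f=e^{|w|}-1$, and let $\bar g$ be the mean of $g_f$ under $\pi(\cdot|U)$. By Lemma \ref{lem:M},
\[
M(e^w)^{-1}\preceq I+M(g_f),\qquad \log\det M(e^w)\le\tr M(e^w)-n\le\tr M(g_f).
\]
By \eqref{lik} and Jensen's inequality,
\[
\log D_n\ge\log\pi(U)-\tr M(\bar g)-\tfrac12Q(M(\bar g)).
\]
Lemma \ref{lem:M} also gives $\int\bar g^2\mu_n\le C\eta$. Hence $\tr M(\bar g)\le Cn\sqrt\eta$ and $\|M(\bar g)\|_F^2\le Cn\eta$. By \eqref{chaos} with $\xi=2\log n$ and the Borel--Cantelli lemma, $Q(M(\bar g))=o(n)$ almost surely. As $\eta$ is arbitrary, $\liminf n^{-1}\log D_n\ge0$ almost surely.

For the numerator, put $c=\log\cosh(\eps/2)$ and apply ii) with $\delta=c/16$. If $\|\log f-\log f_0\|_1>\eps$, then $\rho(f,f_0)\ge c$ by Jensen's inequality, and the bracket of $f$ satisfies $\rho(f_i,f_0)\ge c-\delta/2$. Apply Lemma \ref{lem:br} to the set of such $f$ in $\mathcal F_n$. It gives $E_0Y\le\exp\{-3nc/8+o(n)\}$. The contribution of $\mathcal F_n^c$ to the numerator has mean at most $e^{-nr}$. By Markov's inequality and the Borel--Cantelli lemma, the numerator is almost surely at most $e^{-nc/2}+e^{-nr/2}$ for large $n$. \qed

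\section{Proof of Proposition \ref{prop:exp}}\label{app:exp}

Here $f_0\in\Theta(\beta,L,t)$. We shall use that $\nn\cdot$ is submultiplicative. Indeed $\omega_{i+j}\le\omega_i+\omega_j\le\omega_i\omega_j$. Also $[gg']\le\|g\|_\infty[g']+\|g'\|_\infty[g]$, because $[g]^2$ is a constant multiple of $\iint|g(\la)-g(\la')|^2/|e^{i\la}-e^{i\la'}|^2$.

Split \eqref{lik} into its mean and its centred part: $\LL=-\mathcal K+\mathcal S$, where
\[
2\mathcal K(w)=\log\det M(e^w)+\tr M(e^w)^{-1}-n,\qquad \mathcal S(w)=-\tfrac12Q(M(e^w)^{-1}-I).
\]
The functional of the proposition is $W(g)=\frac12Q(M(g))$.

\begin{lemma}\label{lem:KL}
For real $w$ with $\nn w\le1/4$, $\ |\mathcal K(w)-\Phi(w)|\le C\log n\,\nn w$. For real $g$,
\[
\|M(g)\|_F^2\le\sigma(g)^2\le n\|g\|_2^2+C\log n\,\nn g^2 .
\]
\end{lemma}

\begin{proof}
On the complex ball $\nn w<1$ we have $\|M(e^w)-I\|\le e^{1/2}-1<1$. So
\[
G(w)=\tr\log M(e^w)-n\int w
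\]
is holomorphic there, with $G(0)=0$. By Lemma \ref{lem:det},
\[
\operatorname{Re}G(w)\le\En(\log f_0+\operatorname{Re}w)-\En(\log f_0)\le C\log n .
\]
The Borel--Carath\'eodory inequality, applied on complex lines through $0$, gives $|G(w)|\le C\log n\,\nn w$ for $\nn w\le1/2$. By Cauchy's estimate, for $\nn w\le1/4$ the derivative
\[
DG(w)[g]=\tr\{M(e^w)^{-1}M(ge^w)\}-n\int g
\]
is at most $C\log n\,\nn g$ in modulus. The first claim follows from the identity
\[
2\mathcal K(w)-2\Phi(w)=G(w)+DG(w)[e^{-w}-1].
\]
The second follows from Lemma \ref{lem:M} and the bound on $DG(0)[g^2]$.
\end{proof}

\begin{lemma}\label{lem:S}
Let $g$ be real and bounded, and let $\xi\ge2$. With probability at least $1-Ce^{-\xi}$, for all real $w$ with $\nn w\le1/4$,
\[
|D\mathcal S(w)[g]-W(g)|\le C\xi\sigma(g)\nn w .
\]
\end{lemma}

\begin{proof}
Let $c_j(\la)=\cos j\la$ and $u=e^w-1=\sum_ju_jc_j$. Then $\sum_j\omega_j|u_j|\le\min(1/3,2\nn w)$. We have $D\mathcal S(w)[g]=\frac12Q(B)$, where
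\[
B=M(e^w)^{-1}M(ge^w)M(e^w)^{-1}=\sum_{a,b\ge0}(-1)^{a+b}M(u)^a\{M(g)+M(gu)\}M(u)^b .
\]
Expand every $u$ in the $c_j$. Apart from $M(g)$, the terms are of the form $\pm u_{j_1}\cdots u_{j_l}\Gamma$ with $l\ge1$. The matrix $\Gamma$ does not depend on $w$. It is a product of matrices $M(c_{j_i})$ and exactly one factor $M(g)$ or $M(gc_{j_i})$. There are $2l+1$ such products for each $(j_1,\dots,j_l)$, and $\|\Gamma\|_F\le\sigma(g)$ by Lemma \ref{lem:M}.

Apply \eqref{chaos} to each $\Gamma$ at the level $\xi\prod_i\omega_{j_i}\ge\xi\sum_i\omega_{j_i}$. Since $\sum_je^{-\xi\omega_j}\le2e^{-2\xi}$, the total failure probability is at most $2\sum_{l\ge1}(2l+1)(2e^{-2\xi})^l\le Ce^{-\xi}$. Off this event, for all $w$ at once,
\[
|Q(B)-Q(M(g))|\le4\xi\sigma(g)\sum_{l\ge1}(2l+1)\Big(\sum_j\omega_j|u_j|\Big)^l\le C\xi\sigma(g)\nn w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
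For an admissible pair, $\nn v+\nn{\bar s}\le Cm^2\nu_n$, which is smaller than every negative power of $\log n$. By Lemma \ref{lem:KL}, $\mathcal K=\Phi+o(1)$ at $v$ and at $v+\bar s$, and
\begin{equation}\label{sig}
\sigma(\psi_j)\le\sqrt{2n2^{-j}}+C(\log n)^{5/2}\qquad(j<m).
\end{equation}

\emph{Part (a).} Apply Lemma \ref{lem:S} to each $g=c_j$, with $\xi=4\omega_j\log n$; here $\sigma(c_j)\le\sqrt n$. The failure probabilities add up to $O(n^{-3})$. By linearity in $g$ and integration along the segment from $0$ to $v$, we get $|\mathcal S(v)-W(v)|\le C\sqrt n\log n\,\nn v^2$. This proves \eqref{exp1}.

Next apply Lemma \ref{lem:S} to $g=\psi_j$, $j<m$, with $\xi=4\log n$, and integrate from $v$ to $v+\bar s$. By \eqref{sig},
\[
|\mathcal S(v+\bar s)-\mathcal S(v)-W(\bar s)|\le Cm^2\nu_n\log n\sum_{j<m}|x_j|\sigma(\psi_j)=o(1+y).
\]
It remains to replace $\bar s$ by $s$ in the likelihood. By \eqref{psi},
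\[
|e^{s-\bar s}-1|\le\{1+(2^m|\la|)^{-1}\}^{C\nu_n}-1\le(2^m|\la|)^{-t}.
\]
Since $2d_0^+\le1-2t$, Lemma \ref{lem:M} gives
\[
\|M(e^{v+s})-M(e^{v+\bar s})\|\le C\tr M(|e^{s-\bar s}-1|)\le Cn^C2^{-mt},
\]
which is smaller than every negative power of $n$. The eigenvalues of $M(e^{v+\bar s})$ lie in $[1/2,2]$. So \eqref{lik} gives $\LL(v+s)=\LL(v+\bar s)+o(1)$ on the event $Z'Z\le2n$, whose complement has exponentially small probability. This proves \eqref{exp2}.

\emph{Part (b).} We have $\|\psi_j\|_\infty\le2$. By \eqref{chaos} and \eqref{sig}, with probability at least $1-2me^{-\xi}$,
\[
|W(\psi_j)|\le\sqrt{2\xi n2^{-j}}+C(\log n)^3\qquad\text{for all }j<m .
\]
Multiply by $|x_j|\le\nu_n$ and sum over $j$.

\emph{Part (c).} Lemma \ref{lem:KL} gives $\sigma(\theta_0^{\ge N})^2\le CN_n$, so the first bound follows from \eqref{chaos} with $\xi=4\log n$. Now let $g$ have degree less than $N$ and $\|g\|_2=1$. Then $\|g\|_\infty\le\sqrt{2N}$ and $\sigma(g)^2\le n+CN(\log n)^3\le2n$. By \eqref{chaos} with $\xi=3N$, we have $|W(g)|\le C(\sqrt{nN}+N^{3/2})\le C\sqrt{nN}$ outside an event of probability $2e^{-3N}$. A union bound over a $1/2$-net of the unit sphere, of size at most $5^N$, finishes the proof.
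\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} B\"ottcher A. and Widom H. (2005) Two elementary derivations of the pure Fisher--Hartwig determinant, \emph{Integral Equations Operator Theory}, 53, 593--596.

\bibitem{CK} Carpentier A. and Kim A.K.H. (2015) Adaptive and minimax optimal estimation of the tail coefficient, \emph{Statist. Sinica}, 25, 1133--1144.

\bibitem{GZ} Gao C. and Zhou H.H. (2016) Rate exact Bayesian adaptation with modified block priors, \emph{Ann. Statist.}, 44, 318--345.

\bibitem{GRS} Giraitis L., Robinson P.M. and Samarov A. (2000) Adaptive semiparametric estimation of the memory parameter, \emph{J. Multivariate Anal.}, 72, 183--207.

\bibitem{HRS} Hoffmann M., Rousseau J. and Schmidt-Hieber J. (2015) On adaptive posterior concentration rates, \emph{Ann. Statist.}, 43, 2259--2295.

\bibitem{IMS} Iouditsky A., Moulines E. and Soulier P. (2001) Adaptive estimation of the fractional differencing coefficient, \emph{Bernoulli}, 7, 699--731.

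\bibitem{KR} Kruijer W. and Rousseau J. (2013) Bayesian semi-parametric estimation of the long-memory parameter under FEXP-priors, \emph{Electron. J. Stat.}, 7, 2947--2969; arXiv:1202.4863.

\bibitem{LM} Laurent B. and Massart P. (2000) Adaptive estimation of a quadratic functional by model selection, \emph{Ann. Statist.}, 28, 1302--1338.

\bibitem{MS} Moulines E. and Soulier P. (2003) Semiparametric spectral estimation for fractional processes, in: \emph{Theory and applications of long-range dependence}, Birkh\"auser, Boston, 251--301.

\bibitem{RCL} Rousseau J., Chopin N. and Liseo B. (2012) Bayesian nonparametric estimation of the spectral density of a long or intermediate memory Gaussian process, \emph{Ann. Statist.}, 40, 964--995.

\bibitem{RL} Rousseau J. and Liseo B. (2007) Bayesian nonparametric estimation of the spectral density of a long memory Gaussian time series, arXiv:0711.0876.

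\bibitem{Simon} Simon B. (2005) \emph{Orthogonal polynomials on the unit circle, Part 1: Classical theory}, American Mathematical Society, Providence.

\end{thebibliography}

\end{document}
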